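\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate,float}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ccap}{\mathrm{cap}}
\newcommand{\lcp}{\mathrm{lcp}}
\floatstyle{boxed}
\newfloat{Protocol}{h}{pro}

\title{The Cost of Simulating Interaction over Arbitrary Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any interactive protocol making $T$ uses of any channel of capacity $C$, with feedback, can be simulated exactly with $O(CT+1)$ noiseless bits in expectation. The constant does not depend on the channel. Braverman and Mao had proved this for the binary symmetric channel. We also show that, unlike in one-way communication, the constant cannot be $1$. Among channels of capacity $C$, the largest cost per use is $C+\Theta(\log(1+C))$ for every $C>0$, and $C+\log C+O(1)$ for large $C$. The binary symmetric channel costs $C+\Theta(\min(C,1-C))$ at every noise level, and at least $(2-o(1))C$ as the noise tends to $1/2$.
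\end{abstract}

\section{Introduction}

For one-way communication, capacity is the exchange rate between a noisy channel and noiseless bits, in both directions. By Shannon's theorem, $T$ uses of a channel $W$ carry about $\ccap(W)\cdot T$ bits. By the reverse Shannon theorem \cite{BSST02}, the same number of bits, together with shared randomness, reproduces $T$ uses of $W$. The second theorem needs all $T$ channel inputs in advance. In a conversation they are not available, since each input depends on the earlier outputs. This leads to a quantitative form of a problem posed by Braverman and Mao \cite{BM15}.

\begin{problem}\label{pr:main}
How many noiseless bits per channel use does it take to simulate an interactive protocol over a channel $W$ with feedback? Is it $O(\ccap(W))$? Is it $\ccap(W)$?
\end{problem}

We write $S(W)$ for this number (Definition~\ref{def:rate}). The main theorem of \cite{BM15} concerns the binary symmetric channel $BSC_{1/2-\epsilon}$, whose capacity is $\Theta(\epsilon^2)$. It gives an exact simulation of $T$ uses with $O(\lceil\epsilon^2T\rceil)$ expected bits on every input. Its authors suggest that this should extend to more channels, and they point out that their proof needs the noise level to stay fixed.

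Two other lines of work give bounds for a general channel of capacity $C$. A single use can be simulated with $C+\log(C+1)+O(1)$ bits \cite{HJMR10,BG14,LE18}, which is not $O(C)$ when $C$ is small. Alternatively, one can apply interactive compression \cite{BBCR13}. The recent scheme of Gao, Yao and Zhou \cite{GYZ26} simulates an $n$-bit protocol of information cost $I$ with $O(1+I\log(2+n/(1+I)))$ bits. It loses a logarithmic factor, and it works with constant error under a known input distribution.

Our first result has none of these losses.

\begin{thm}\label{thm:intro1}
{\em (Theorem~\ref{thm:upper}, rephrased)} Every protocol making $T$ uses of a channel of capacity $C$ with feedback can be simulated exactly with $O(CT+1)$ expected noiseless bits on every input, where the constant is absolute. If the channel changes from use to use as a function of the transcript, the same holds with $CT$ replaced by the expected sum of the capacities used.
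\end{thm}

Thus the noise level may vary, provided that both parties know it. Noise levels chosen privately by the sender are a different matter. That model is equivalent to external information cost \cite{BM15}, which can be exponentially smaller than communication \cite{GKR16}.

We next ask whether the constant can be brought down to $1$, which would be an interactive reverse Shannon theorem. This fails for every nontrivial binary symmetric channel.

\begin{thm}\label{thm:intro2}
{\em (Theorem~\ref{thm:bsc}, rephrased)} Let $0<\epsilon<1/2$ and $C=\ccap(BSC_{1/2-\epsilon})$. Then
\[
S(BSC_{1/2-\epsilon})=C+\Theta(\min(C,1-C)),\qquad S(BSC_{1/2-\epsilon})\ge(2-O(\epsilon^2))\,C .
\]
\end{thm}

This is a counterpart to the theorem of Kol and Raz \cite{KR13} that interactive coding, the opposite conversion, falls short of capacity. The factor $2$ is exactly the loss in information: we show that it is the optimal constant for the information cost of simulating our hard protocol with $o(T)$ messages. We do not determine whether it is also the optimal constant for communication.

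Finally, we find the best bound on $S(W)$ that can be stated in terms of capacity.

\begin{thm}\label{thm:intro3}
{\em (Theorem~\ref{thm:worst}, rephrased)} For all $C>0$,
\[
\sup_{W:\ \ccap(W)=C}S(W)=C+\Theta(\log(1+C)).
\]
The supremum is also within an additive constant of $C+\log(1+C)$.
\end{thm}

Braverman and Garg \cite{BG14} showed that the logarithmic term is needed for a single message. In one-way communication it is paid once for all $T$ uses. Theorem~\ref{thm:intro3} says that a conversation can force every simulation to pay it in full at every use.

\subsection{Techniques and proof overview of Theorem~\ref{thm:intro1}}

As in \cite{BM15}, we cut the protocol into blocks of small constant total capacity, and simulate each block with $O(1)$ bits by rejection sampling and rare recursive calls. The transcript of a block has probability $Q\cdot a\cdot b$, where $Q$ is a public distribution, Alice knows $a$ and Bob knows $b$. Rejection sampling from such products goes back to \cite{BBCR13}. The difficulty lies in the transcripts with large factors. Braverman and Mao reach them by simulating a less noisy channel. For a general channel we only control $\E_Q[a\log a]$, and tilting toward large values of $a$ can be arbitrarily expensive.

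We recurse on time instead. One large factor is harmless: its holder proposes the transcript, and the other party accepts or rejects it. If both factors are large, we bisect the block until we find an interval on which both are large, although this holds on neither half. Each half can then be sampled by a single proposer. Moreover, each half must contain an unlikely event. At depth $d$ the two events together have probability about $4^{-d}$, up to a polynomial in $d$, and there are only $2^d$ intervals. The parties can therefore afford to guess the interval with public coins, and to fill in the rest of the block recursively.

\subsection{Techniques and proof overview of Theorems~\ref{thm:intro2} and \ref{thm:intro3}}

The hard protocol is pointer chasing on a randomly labelled tree, which is also the hard instance in \cite{KR13}. As in round lower bounds \cite{NW93}, the intuition is that talking about a label is wasteful until the path to it is known. Here, however, the simulation has some freedom to choose the path, and we cannot afford to lose constant factors.

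We follow two martingales: an observer's estimate of the labels, and the observer's estimate of the final path. (Martingales of the first kind are used in \cite{GSTW23} to bound Fourier growth.) A bit sent by Alice moves the first estimate only at her nodes. Since a path alternates between the parties, her messages move the second estimate almost equally at her nodes and at Bob's. Half of that movement creates no correlation between the labels and the path, and this gives the factor $2$. At low noise, we show that a simulation which wastes little information must find the path one step at a time, at one bit per step.

For Theorem~\ref{thm:intro3} we use a channel modelled on the one-message example of \cite{BG14}. It delivers a prefix of its input and hides the length of that prefix. We show that the number of bits a simulation spends near each step of the path gives this length away.

\section{Preliminaries}

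All logarithms are base $2$ unless written $\ln$. All implied constants are absolute.

\subsection{Channels and Protocols}

A channel $W$ has finite input and output alphabets, and $W_x$ is its output distribution on input $x$. For $0<\theta\le1$, the channel $W^\theta$ applies $W$ with probability $\theta$ and otherwise outputs a new erasure symbol. The following is standard \cite{CT06}.

\begin{fact}\label{fact:cap}
$\ccap(W)=\min_Q\max_xD(W_x\|Q)$, and $\ccap(W^\theta)=\theta\cdot\ccap(W)$.
\end{fact}

\begin{defn}
A \emph{protocol with feedback} is a finite tree whose nodes are sequences of channel outputs. Each internal node $v$ has an owner, Alice or Bob, and a channel $W_v$. At $v$, the owner chooses an input to $W_v$ based on $v$ and on his or her own input and coins. Both parties see the output and move to the corresponding child. The final node is the \emph{transcript}. The protocol is \emph{over $W$} if every $W_v$ equals $W$.
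\end{defn}

In upper bounds we may assume that the protocol is deterministic, by tossing its coins first and treating the private ones as part of the inputs.

\subsection{Communication Complexity and Simulation Rate}

A noiseless protocol $\phi$ may use public and private coins. The public coins and the bits sent so far determine who speaks next, when the protocol stops, and what it outputs. A \emph{message} is a maximal run of bits from one party. We write $\overline{CC}(\phi)$ for the expected number of bits on the worst input, and consider only protocols for which it is finite.

\begin{defn}\label{def:rate}
We say that $\phi$ \emph{simulates} $\pi$ if, on every input, its output has exactly the distribution of the transcript of $\pi$. Let $S_T(W)=\sup_\pi\inf_\phi\overline{CC}(\phi)$, where $\pi$ ranges over protocols over $W$ with at most $T$ uses and $\phi$ over simulations of $\pi$. The \emph{simulation rate} of $W$ is $S(W)=\lim_{T\to\infty}S_T(W)/T$.
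\end{defn}

The limit exists because $S_T$ is subadditive. We use one-shot channel simulation, which originates in \cite{HJMR10}, in the form given by Li and El Gamal.

\begin{fact}[{\cite[Sections II and III]{LE18}}]\label{fact:oneshot}
Let a distribution $Q$ and a number $\kappa\ge0$ be public. A party holding any $P$ with $D(P\|Q)\le\kappa$ can give both parties a common sample from $P$, using public coins and a prefix-free message of expected length at most $\kappa+\log(\kappa+1)+5$.
\end{fact}

\subsection{Information Theory and Pointer Chasing}\label{sec:pointer}

\begin{fact}\label{fact:info}
The following standard inequalities hold.
\begin{enumerate}[(a)]
\item If $\nu$ is a product distribution, then $D(\mu\|\nu)$ is at least the sum of the divergences between the marginals on any family of disjoint sets of coordinates.
\item The statistical distance $d$ between $\mu$ and $\nu$ satisfies $d^2\le\frac{\ln2}{2}D(\mu\|\nu)$.
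\item $\E_\mu f\le D(\mu\|\nu)+\log\E_\nu2^f$ for every real function $f$.
\item An integer random variable $Y$ has $H(Y)\le\log(1+\E|Y|)+3$.
\end{enumerate}
\end{fact}

\begin{defn}
Let $W$ have input and output alphabet $\Sigma$. In the \emph{pointer chasing protocol} $\pi_T$, each node $v\in\Sigma^{<T}$ has a label $X_v\in\Sigma$. Alice owns the nodes of even depth and knows their labels, and Bob has those of odd depth. At $v$, the owner sends $X_v$ through $W$. We write $Z=(Z_1,\dots,Z_T)$ for the transcript. The nodes $v_t=(Z_1,\dots,Z_t)$, for $0\le t\le T$, form the \emph{path}.
\end{defn}

In lower bounds the labels $X=(X_v)$ are independent and uniform, and $Z$ is the output of a simulation of $\pi_T$. Let $N$ be the number of bits it sends, and let $L=\E N$. Let $\cF_j$ be generated by the public coins and the first $\min(j,N)$ bits. Then $Z$ is $\cF_\infty$-measurable. The \emph{external information cost} is $IC=I(X;\cF_\infty)$, and $IC\le L$. We put
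\[
w_j(v)=\Pr[v\text{ is on the path}\mid\cF_j].
\]
We use the rectangle property of protocols in the following form.

\begin{fact}\label{fact:rect}
Given $\cF_j$, Alice's labels are independent of Bob's. A bit sent by one party does not change the conditional distribution of the other party's labels.
\end{fact}

\section{Simulating any channel within a constant factor of capacity}

\begin{thm}\label{thm:upper}
There is an absolute constant $\alpha$ such that every protocol $\pi$ with feedback has a noiseless simulation whose expected communication on each input is at most
\[
\alpha\Big(1+\E\sum_v\ccap(W_v)\Big).
\]
The sum is over the internal nodes visited by $\pi$ on that input. In particular, $S(W)\le\alpha\cdot\ccap(W)$.
\end{thm}

\paragraph{Proof overview.} Lemma~\ref{lem:leader} samples the transcripts on which at least one party's factor is bounded. Its second part samples an unlikely set of such transcripts with boosted probability. Lemma~\ref{lem:block} combines these samplers to simulate a block. We then use erasures to cut an arbitrary protocol into blocks.

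\begin{lem}\label{lem:leader}
Let a distribution $Q$ on a finite set and a number $0<\sigma\le1$ be public. Alice holds a function $a\ge0$ and Bob a function $b\ge0$, with $\E_Qa=\E_Qb=1$ and $\E_Q[a\ln a],\E_Q[b\ln b]\le\sigma$.
\begin{enumerate}[(i)]
\item With $O(1)$ expected bits they can output each $\omega$ with probability
\[
\frac{Q(\omega)a(\omega)b(\omega)}{2e}\cdot\one[\min(a(\omega),b(\omega))\le e].
\]
\item Let $0<\eta\le1$ and suppose $\gamma:=3\sigma/\eta^2\le1$. With $O(1+\log(1/\gamma))$ expected bits they can output each $\omega$ with probability
\[
\frac{Q(\omega)a(\omega)b(\omega)}{2e\gamma}\cdot\one[\min(a(\omega),b(\omega))\le e,\ \max(a(\omega),b(\omega))>e^\eta].
\]
\end{enumerate}
With the remaining probability, both parties declare failure.
\end{lem}

\begin{proof}
We start with (ii). The function $\psi(y)=y\ln y-y+1$ is nonnegative, and $\E_Q\psi(a)\le\sigma$. For $y>e^\eta$ we have $\psi(y)/y\ge\eta-1+e^{-\eta}\ge\eta^2/3$. Also $y\ln y\le\psi(y)+y$. Hence
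\[
\E_Q\big[a\,\one[a>e^\eta]\big]\le\gamma,\qquad
\E_Q\big[a\ln a\,\one[a>e^\eta]\big]\le\sigma+\gamma\le2\gamma .
\]
By the first bound, $Qa\one[a>e^\eta]/\gamma$ extends to a distribution $P_A$ with the remaining mass on a failure symbol. Let $Q'$ be the equal mixture of $Q$ and that symbol. By the second bound,
\[
\ln2\cdot D(P_A\|Q')\le\ln2+2+\ln(1/\gamma).
\]
Define $P_B$ in the same way. The event in (ii) is the union of $E_A=\{a>e^\eta,\ b\le e\}$ and $E_B=\{b>e^\eta,\ a\le e\}$. Protocol~\ref{pro:leader} therefore has the stated output probabilities, and Fact~\ref{fact:oneshot} bounds its cost.

\begin{Protocol}[H]
\caption{Sampling with one proposer}\label{pro:leader}
\begin{enumerate}
\item A public fair coin selects the proposer, who uses Fact~\ref{fact:oneshot} to share a sample $\omega$ from $P_A$ or $P_B$ respectively. If it is the failure symbol, the protocol fails.
\item The parties exchange four bits to learn whether $\omega\in E_A$ and whether $\omega\in E_B$.
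\item If Alice proposed and $\omega\in E_A$, Bob accepts with probability $b(\omega)/e$. If Bob proposed and $\omega\in E_B\setminus E_A$, Alice accepts with probability $a(\omega)/e$. The decision is announced.
\item The output is $\omega$ if it was accepted. Otherwise the protocol fails.
\end{enumerate}
\end{Protocol}

For (i), run the same protocol with $P_A=Qa$, $P_B=Qb$, $E_A=\{b\le e\}$ and $E_B=\{a\le e\}$.
\end{proof}

\begin{lem}\label{lem:block}
There are absolute constants $s,\Lambda>0$ with the following property. Every protocol with at most $n$ uses, all of channels of capacity at most $s/n$, has a simulation $\phi$ with $\overline{CC}(\phi)\le\Lambda$.
\end{lem}

\begin{proof}
For $d\ge0$ let
\[
\lambda_d=\frac1{d+1},\qquad\eta_d=\lambda_d-\lambda_{d+1},\qquad
\gamma_d=\frac{3s2^{-d}}{\eta_d^2},\qquad p_d=(2e\gamma_d)^2 .
\]
Then $2^dp_d=36e^2s^2(d+1)^4(d+2)^42^{-d}$. Fix $s\in(0,1]$ so small that $\sum_d2^dp_d\le1/4$. This also gives $\gamma_d\le1$.

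We use induction on $n$; a protocol with no uses costs nothing. Pad the protocol with constant channels to length exactly $n$. At a node $v$, let $P_v$ be the distribution of the next output, which the owner knows. By Fact~\ref{fact:cap} there is a public $Q_v$ with $D(P_v\|Q_v)\le s/n$ on all inputs. Discard the outputs outside its support.

For a transcript $\omega$ and an interval $I\subseteq\{1,\dots,n\}$, let
\[
a_I(\omega)=\prod_{t\in I:\ \text{Alice owns }\omega_{<t}}\frac{P_{\omega_{<t}}(\omega_t)}{Q_{\omega_{<t}}(\omega_t)},
\qquad Q_I(\omega)=\prod_{t\in I}Q_{\omega_{<t}}(\omega_t),
\]
and define $b_I$ likewise for Bob. Given the outputs before $I$, the outputs in $I$ have distribution $Q_Ia_Ib_I$. If Bob's outputs are drawn from the $Q_v$ instead, they have distribution $Q_Ia_I$. By the chain rule, for every prefix,
\begin{equation}\label{eq:budget}
\E_{Q_I}a_I=1,\qquad\E_{Q_I}[a_I\ln a_I]\le s|I|/n,
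\end{equation}
and the same holds for $b_I$.

Bisect $\{1,\dots,n\}$ repeatedly, as evenly as possible, down to singletons. The whole interval has depth $0$. There are at most $2^d$ intervals of depth $d$, each of size at most $\lceil n2^{-d}\rceil$. If one of them is not a singleton, then $n2^{-d}>1$, so its halves have size at most $\lceil n2^{-d-1}\rceil\le n2^{-d}$. By \eqref{eq:budget}, Lemma~\ref{lem:leader} applies to each half with $\sigma=s2^{-d}$.

Call an interval $I$ of depth $d$ \emph{contested} for $\omega$ if $\min(a_I(\omega),b_I(\omega))>e^{\lambda_d}$. This can be tested with two bits. A singleton is never contested, since one of its two factors is $1$. If the whole interval is not contested, the \emph{witness} of $\omega$ is $\emptyset$. Otherwise start at the whole interval, and move to the leftmost contested half as long as there is one. The witness is the interval where this stops. It is not a singleton.

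Give $\emptyset$ weight $2e$, and give each non-singleton interval of depth $d$ weight $p_d$. Let $\Gamma$ be the total weight. The simulation is Protocol~\ref{pro:block}. Its recursive calls are to protocols with $n'<n$ uses of capacity at most $s/n$, so the induction hypothesis covers them.

\begin{Protocol}[H]
\caption{Simulating a block}\label{pro:block}
Repeat the following trial with fresh coins until it succeeds. A trial fails as soon as a call to Lemma~\ref{lem:leader} fails.
\begin{enumerate}
\item Use public coins to guess a witness $I$, with probability proportional to its weight.
\item If $I=\emptyset$, apply Lemma~\ref{lem:leader}(i) to the whole block and output the result.
\item If $I$ is an interval of depth $d$, build $\omega$ from left to right:
\begin{enumerate}
\item Sample the outputs before $I$ recursively.
\item Apply Lemma~\ref{lem:leader}(ii), with $\sigma=s2^{-d}$ and $\eta=\eta_d$, to the left half of $I$ and then to its right half.
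\item Sample the outputs after $I$ recursively.
\item Check with $O(d+1)$ bits whether the witness of $\omega$ is $I$. If so, output $\omega$. If not, the trial fails.
\end{enumerate}
\end{enumerate}
\end{Protocol}

\textbf{Analysis of the distribution:} Let $P(\omega)$ be the true probability of $\omega$. We claim that a trial outputs $\omega$ with probability $P(\omega)/\Gamma$. It can do so only by guessing the witness $I$ of $\omega$. For $I=\emptyset$ the claim is Lemma~\ref{lem:leader}(i).

Otherwise $I$ is contested and its halves are not. On each half, some party's factor is thus at most $e^{\lambda_{d+1}}\le e$. That party's factor on $I$ exceeds $e^{\lambda_d}$, so its factor on the other half exceeds $e^{\eta_d}$. Hence the indicator in Lemma~\ref{lem:leader}(ii) equals $1$ on both halves, and $\omega$ is output with probability
\[
\frac{p_d}{\Gamma}\cdot\frac{P(\omega)}{(2e\gamma_d)^2}=\frac{P(\omega)}{\Gamma}.
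\]
So the simulation is exact, and the expected number of trials is $\Gamma$.

\textbf{Analysis of the communication:} The expected cost is $\Gamma$ times the expected cost of a trial. Since $\log(1/\gamma_d)=O(d+1)$, it is at most
\[
2e\cdot O(1)+\sum_{d\ge0}2^dp_d\big(2\Lambda+O(d+1)\big)\le\frac\Lambda2+A,
\]
where $A$ depends on neither $n$ nor $\Lambda$. Taking $\Lambda=2A$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The outputs of channels of capacity $0$ can be drawn in advance with public coins, so assume that all capacities are positive. Choose $n$ so that $c=s/n$ is at most all of them. Replace the use of $W_v$ by uses of $W_v^\theta$ with $\theta=c/\ccap(W_v)$, repeated until the output is not an erasure. Deleting the erasures recovers the transcript of $\pi$. Every use now has capacity $c$, and the number $M$ of uses satisfies $\E M=\E\sum_v\ccap(W_v)/c$.

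Simulate the new process $n$ uses at a time by Lemma~\ref{lem:block}. At most $1+M/n$ blocks are started, and each costs at most $\Lambda$ in expectation given the past. The total is at most $\Lambda(1+\E\sum_v\ccap(W_v)/s)$.
\end{proof}

\section{The binary symmetric channel costs more than its capacity}

\begin{thm}\label{thm:bsc}
Let $0<\epsilon<1/2$, and let $C$ and $S$ be the capacity and the simulation rate of $BSC_{1/2-\epsilon}$. Then
\[
S(1+3S)\ge\frac{4\epsilon^2}{\ln2},
\]
so that $S\ge(2-O(\epsilon^2))C$. Moreover, $S-C=\Theta(\min(C,1-C))$.
\end{thm}

Take $\Sigma=\{\pm1\}$ and $\rho=2\epsilon$, and fix a simulation of $\pi_T$ as in Section~\ref{sec:pointer}. Encode the path by the vector $\chi$, indexed by the labelled nodes, with $\chi(v_t)=Z_{t+1}$ for $t<T$ and $\chi(v)=0$ off the path. Then $\|\chi\|^2=T$. The transcript $Z$ is uniform. Given $Z$, the labels are independent with means $\rho\chi(v)$; call this distribution $\nu_Z$. In particular $I(X;Z)=CT$. Define the bounded martingales
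\[
m_j=\E[X\mid\cF_j],\qquad\chi_j=\E[\chi\mid\cF_j].
\]
We have $m_0=0$. By Fact~\ref{fact:rect}, $m_j-m_{j-1}$ is supported on the nodes of the party who sends bit $j$.

\begin{lem}\label{lem:two}
If the expected number of messages is $r$, then $\displaystyle IC\ge\frac{\rho^2T^2}{\ln2\cdot(T+3r)}$.
\end{lem}

\begin{proof}
Let $y_j$ and $y'_j$ be the restrictions of $\chi_j-\chi_{j-1}$ to the nodes of the sender and of the receiver of bit $j$. Both are $0$ for $j>N$. Let $V=\sum_j\E\|y_j\|^2$ and $V'=\sum_j\E\|y'_j\|^2$. Martingale increments are orthogonal, so $V+V'\le T$. By orthogonality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\rho T=\E\langle X,\chi\rangle=\E\langle m_\infty,\chi\rangle
=\sum_{j\ge1}\E\langle m_j-m_{j-1},y_j\rangle\le\sqrt{V\cdot\E\|m_\infty\|^2}.
\end{equation}
Fact~\ref{fact:info}(a,b) gives $\E\|m_\infty\|^2\le2\ln2\cdot IC$. It remains to show that $V-V'\le3r$, since then $V\le(T+3r)/2$.

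Let $G_j=\sum_v(-1)^{|v|}\chi_j(v)^2$. This is the mean of $\sum_v(-1)^{|v|}\chi'(v)\chi''(v)$, where $\chi'$ and $\chi''$ encode two independent paths drawn from the distribution of $Z$ given $\cF_j$. Suppose the two paths share exactly $d<T$ initial symbols. The sum is then $\sum_{t<d}(-1)^t-(-1)^d$, which is $-1$ or $2$. If they coincide, it is $0$ or $1$. So $-1\le G_j\le2$.

Let $s_j$ be $1$ if Alice sends bit $j$, $-1$ if Bob does, and $0$ if $j>N$. It is $\cF_{j-1}$-measurable, so
\[
V-V'=\E\sum_{j\ge1}s_j(G_j-G_{j-1}).
\]
Over each message the sum telescopes to at most $3$.
\end{proof}

The proof used the correctness of the simulation only in the first equality of \eqref{eq:cs}. It therefore also applies to simulations with statistical error $\delta<\rho/2$, with $\rho-2\delta$ in place of $\rho$. The next lemma handles low noise.

\begin{lem}\label{lem:low}
If $\rho\ge1/2$, then $L\ge T-1-K(IC-CT)$, where $K=2\cdot10^6$.
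\end{lem}

\begin{proof}
Let $\mu$ be the distribution of $X$ given $\cF_\infty$. Then $\E D(\mu\|\nu_Z)=I(X;\cF_\infty\mid Z)=IC-CT$.

Consider an edge from $u$ to a labelled child $v=uz$. Let $d_j(u,v)$ be the statistical distance between two distributions of $(X_u,X_v)$: the one given $\cF_j$, and the one under the mixture $\E[\nu_Z\mid\cF_j]$. Both are martingales, so $d_j^2$ is a submartingale. The edges of a binary tree split into three matchings. Fact~\ref{fact:info}(a,b) thus gives
\[
\sum_{(u,v)}\E\,d_\infty(u,v)^2\le\tfrac{3\ln2}{2}(IC-CT)\le2(IC-CT).
\]
Let $\delta=10^{-3}$, and call an edge \emph{good} if $d_j\le\delta$ for all $j$. By Doob's maximal inequality, the expected number of edges that are not good is at most $K(IC-CT)$.

The labels $X_u$ and $X_v$ are independent given $\cF_j$, because they belong to different parties. Also $\chi(u)\chi(v)=z\chi(v)$. On a good edge, comparing the means of $X_u$, $X_v$ and $X_uX_v$ gives, for all $j$,
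\begin{equation}\label{eq:means}
|m_j(u)-\rho\chi_j(u)|,\quad|m_j(v)-\rho\chi_j(v)|,\quad|m_j(u)m_j(v)-\rho^2z\chi_j(v)|\ \le\ 2\delta .
\end{equation}
Hence
\begin{equation}\label{eq:order}
|\chi_j(v)|\,\big(1-z\chi_j(u)\big)\le6\delta/\rho^2\le24\delta .
\end{equation}

Let $J_t$ be the first $j$ with $w_j(v_t)\ge3/4$, so that $J_1\le\dots\le J_T\le N$. We claim that $J_t<J_{t+1}$ whenever $1\le t<T$ and the edge $(u,v)=(v_{t-1},v_t)$ is good. The lemma follows from this claim by taking expectations.

Put $j=J_{t+1}$. Then $|\chi_j(v)|\ge1/2$. By \eqref{eq:means} we get $m_j(v)\ne0$, so $j\ge1$. By \eqref{eq:order} we get $z\chi_j(u)\ge1-48\delta$. Suppose that $J_t=j$ as well. Then $z\chi_{j-1}(u)\le w_{j-1}(v)<3/4$, and \eqref{eq:order} gives $|\chi_{j-1}(v)|\le96\delta$. So $\chi_j$ and $\chi_{j-1}$ differ by at least $1/5$ both at $u$ and at $v$. By \eqref{eq:means}, $m_j$ and $m_{j-1}$ also differ at both nodes. This is impossible, since the nodes have different owners.
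\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bsc}]
Both $IC$ and $r$ are at most $L$. Letting $T\to\infty$ in Lemma~\ref{lem:two} gives $S(1+3S)\ge\rho^2/\ln2$. Since
\[
C=\frac1{\ln2}\sum_{i\ge1}\frac{\rho^{2i}}{2i(2i-1)},
\]
we get $S\ge(2-O(\epsilon^2))C$.

For $\rho\le1/2$ the series gives $C\le0.2$ and $\rho^2/\ln2\ge1.89\,C$. Then $S\ge1.1\,C$, as otherwise $S(1+3S)\le1.83\,C$. For $\rho\ge1/2$, Lemma~\ref{lem:low} gives $S\ge1-K(S-C)$, that is, $S-C\ge(1-C)/(K+1)$. Conversely, $S\le\alpha C$ by Theorem~\ref{thm:upper}, and trivially $S\le1$.
\end{proof}

By Lemma~\ref{lem:two}, as $\epsilon\to0$, any simulation with $o(T)$ messages has information cost at least $(2-o(1))CT$. This constant is attained.

\begin{lem}\label{lem:tight}
Let $\epsilon\to0$, and let $T$ be a multiple of $n=2\lceil\rho^{-1/2}\rceil$. Then $\pi_T$ has a simulation with $O(\sqrt\epsilon\,T)$ messages and $IC\le(2+o(1))CT$.
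\end{lem}

\begin{proof}
A block of $n$ uses has distribution $Qab$, with $Q$ uniform and $a,b$ as in Lemma~\ref{lem:block}. Here $b$ is a product of $n/2$ factors $1\pm\rho$, so $|b-1|=O(\sqrt\rho)$. Under $Qa$, Bob's outputs are fair coins, so $\E_{Qa}b=1$ and $\E_{Qa}b^2=(1+\rho^2)^{n/2}$.

Using private coins, Alice sends two independent samples $\omega_1,\omega_2$ from $Qa$. Let $\xi=b(\omega_1)-b(\omega_2)$. Bob privately selects $\omega_1$ with probability $(1+\xi)/2$ and $\omega_2$ otherwise, and announces his choice. The selected string equals $\omega$ with probability
\[
2\cdot Q(\omega)a(\omega)\cdot\frac{1+b(\omega)-\E_{Qa}b}{2}=Q(\omega)a(\omega)b(\omega).
\]
On every input, the divergence of these $2n+1$ bits from uniform bits is
\[
2\cdot\frac n2\,C+(1+o(1))\frac{\E\xi^2}{2\ln2}=(2+o(1))nC,
\]
because $\E\xi^2=2((1+\rho^2)^{n/2}-1)=(1+o(1))n\rho^2$. The sum of these divergences over the $T/n$ blocks bounds $IC$.
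\end{proof}

\section{The worst-case overhead is logarithmic in the capacity}

\begin{thm}\label{thm:worst}
For $C>0$ let $R(C)=\sup\{S(W)-C:\ccap(W)=C\}$. Then
\[
R(C)=\Theta(\log(1+C))\qquad\text{and}\qquad|R(C)-\log(1+C)|=O(1).
\]
\end{thm}

Let $k\ge4$ and $\Sigma=\{0,1\}^{2k}$. Write $\lcp(x,z)$ for the length of the longest common prefix of two strings, and $\hat x$ for the first $k$ bits of $x$. On input $x$, the channel $U_k$ draws $\ell$ uniformly from $\{k,\dots,2k-1\}$ and outputs a uniform $z\in\Sigma$ with $\lcp(x,z)=\ell$. In particular $\hat z=\hat x$. Let $\bar\ell=(3k-1)/2$ be the mean of $\ell$. The channel adds independent noise of entropy $\log k+2k-\bar\ell-1$, so its capacity is
\[
C_k=\bar\ell+1-\log k .
\]

\begin{lem}\label{lem:prefix}
$S(U_k)\ge\bar\ell-O(1)=C_k+\log k-O(1)$.
\end{lem}

\paragraph{Proof overview.} To use fewer than $\bar\ell$ bits per step, a simulation has to keep the prefix lengths hidden. We predict these lengths from the timing of its bits. The error of the prediction is bounded in terms of the information $\Delta$ that the simulation reveals about labels off the path. As a result, revealing $\Delta$ bits off the path saves only about $T\log(1+\Delta/T)$ bits on it.

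\begin{proof}
Fix a simulation of $\pi_T$ over $U_k$, with $T\ge k$. Make all its coins public, which changes neither its cost nor its output. We may assume that $L\le\bar\ell T$. For $0\le t<T$ let $\ell_t=\lcp(X_{v_t},Z_{t+1})$, so that $\E\ell_t=\bar\ell$.

For a set $A$ of labelled nodes, let $D_j(A)$ be the divergence from uniform of the distribution of $(X_v)_{v\in A}$ given $\cF_j$. Let $\Delta=\E D_\infty(\{v:v\text{ is off the path}\})$. Given $\cF_\infty$ and $\ell_t$, the label $X_{v_t}$ has at most $2^{2k-\ell_t}$ possible values. So Fact~\ref{fact:info}(a) gives
\begin{equation}\label{eq:account}
L\ge IC\ge\Delta+\sum_t\E D_\infty(\{v_t\})\ge\Delta+\bar\ell T-\sum_tH(\ell_t\mid\cF_\infty).
\end{equation}

\textbf{The prediction:} For a node $v$ let $J_v=\min\{j:w_j(v)\ge1/4\}$, and call $v$ \emph{proposed} if $J_v<\infty$. Given that $v$ is proposed, it is on the path with probability at least $1/4$. The number $q_t$ of proposed nodes of depth $t$ therefore satisfies $\E q_t\le4$. Write $J_t=J_{v_t}$, so that $J_0\le\dots\le J_T\le N$.

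Let $n_0=0$. For $1\le t<T$, let $n_t$ be the number of bits that the owner of $v_t$ sends at times in $(J_{t-1},J_{t+1}]$. Each $n_t$ is $\cF_\infty$-measurable. The time intervals of one party are disjoint, so $\sum_tn_t\le N$. We will prove that
\begin{equation}\label{eq:predict}
\E\sum_t(\ell_t-n_t)_+=O(T+\Delta).
\end{equation}

For a node $u$ of depth at most $T-2$ and $\sigma\in\{0,1\}^k$, the \emph{group} $g=(u,\sigma)$ is the set of children $uz$ with $\hat z=\sigma$. Distinct groups are disjoint. Put
\[
b_j(g)=\Pr[\hat X_u=\sigma\mid\cF_j],\qquad K_g=\min\{j:b_j(g)\ge1/2\}.
\]
Call $g$ \emph{announced} if $K_g<\infty$, and \emph{correct} if in addition $\hat X_u=\sigma$. A group that meets the path has $b_\infty(g)=1$ almost surely, and so is correct. Let $B$ be the expected number of correct groups whose parent $u$ is off the path. Each parent has at most one correct group. In expectation there are thus at most $T+B$ correct groups, and hence at most $2(T+B)$ announced groups.

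\textbf{Few correct groups are off the path:} Let $A_u$ be the set of $\sigma$ for which $(u,\sigma)$ is announced. It is $\cF_\infty$-measurable. Fact~\ref{fact:info}(c), with $f(x)=\frac k2\one[\hat x\in A_u]$, gives
\[
D_\infty(\{u\})\ge\frac k2\Pr[\hat X_u\in A_u\mid\cF_\infty]-\log\big(1+|A_u|2^{-k/2}\big).
\]
Sum over the nodes $u$ off the path, take expectations, and use $\log(1+y)\le2y$. We get $\Delta\ge\frac k2B-4\cdot2^{-k/2}(T+B)$. Since $k\ge4$,
\begin{equation}\label{eq:B}
kB\le4(T+\Delta).
\end{equation}

\textbf{Few groups are announced early:} For $1\le t<T$ let $g_t$ be the group containing $v_t$. Call $t$ \emph{early} if $K_{g_t}<J_{t-1}$. In that case $g_t=(u,\sigma)$ is announced at a time when $u$ has weight below $1/4$. Now fix any group $g=(u,\sigma)$ and write $K=K_g$. On the event that $K<\infty$ and $w_K(u)<1/4$,
\[
\Pr[g\text{ meets the path}\mid\cF_K]\le w_K(u)\le b_K(g)-w_K(u)
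\le\Pr[\hat X_u=\sigma,\ u\text{ is off the path}\mid\cF_K].
\]
Taking expectations on this event and summing over $g$ gives
\begin{equation}\label{eq:early}
\E\,\#\{t:t\text{ is early}\}\le B .
\end{equation}

\textbf{Little is known about a group when it is announced:} Fix $g=(u,\sigma)$ and drop it from the notation. The process $b_j$ is a martingale. By convexity, $D_j$ is a bounded submartingale, and $D_0=0$. Let $\delta_j=\E[D_j-D_{j-1}\mid\cF_{j-1}]\ge0$. The node $u$ and its children have different owners. By Fact~\ref{fact:rect}, one party's bits can change only $b_j$, and the other party's bits only $D_j$. So the conditional expected increments of $b_jD_j$ and of $(1-b_j)D_j$ are $b_{j-1}\delta_j$ and $(1-b_{j-1})\delta_j$. Since $b_{j-1}<1/2$ for $j\le K$,
\[
\E\big[\one[K<\infty]\,b_KD_K\big]\le\E\sum_{1\le j\le K}b_{j-1}\delta_j
\le\E\sum_{j\ge1}(1-b_{j-1})\delta_j=\E[(1-b_\infty)D_\infty].
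\]
The factor $1-b_\infty$ vanishes when $g$ meets the path. Summing over $g$ and using Fact~\ref{fact:info}(a),
\begin{equation}\label{eq:fresh}
\E\sum_{g\text{ correct}}D_{K_g}(g)\le\Delta .
\end{equation}

\textbf{A long prefix needs many bits:} Fix a group $g$ whose nodes belong to Alice; the case of Bob is symmetric. Condition on $K=K_g<\infty$, on $\cF_K$, and on all of Bob's labels. This determines whether $g$ is correct. By Fact~\ref{fact:rect}, the labels of $g$ still have divergence $D_K(g)$ from uniform. The rest of the run is determined by the bits that Alice sends after time $K$.

A \emph{candidate} is a proposed node $vz$ with $v\in g$. List the candidates in order of $J_{vz}$, breaking ties by a fixed rule. The \emph{codeword} of a candidate is the string Alice sends at times in $(K,J_{vz}]$, which is empty if $J_{vz}\le K$. For $i\ge1$, let $\mathcal C_i$ be the set of codewords of the $i$th candidate, over all runs consistent with the conditioning. Take a run in which this candidate is $vz$ and has codeword $c$. Any run in which Alice's bits after time $K$ begin with $c$ agrees with it up to time $\max(K,J_{vz})$. It therefore has the same $i$th candidate and the same codeword. So $\mathcal C_i$ is prefix-free, and $c\in\mathcal C_i$ determines the candidate $v_{i,c}z_{i,c}$.

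For an assignment $x$ of labels to $g$, define
\[
f(x)=\max_{i\ge1,\ c\in\mathcal C_i}\big(\lcp(x_{v_{i,c}},z_{i,c})-|c|-i\big)_+ ,
\]
where an empty maximum is $0$. For uniform $x$ and an integer $m\ge1$, the union bound and Kraft's inequality give
\[
\Pr[f(x)\ge m]\le\sum_{i\ge1}\sum_{c\in\mathcal C_i}2^{-m-|c|-i}\le2^{-m}.
\]
Hence $\E2^{f(x)/2}\le4$. Let $f_g$ be the value of $f$ at the true labels. By Fact~\ref{fact:info}(c), its conditional expectation is at most $2D_K(g)+4$. Removing the conditioning and using \eqref{eq:fresh},
\[
\E\sum_{g\text{ correct}}f_g\le2\Delta+4(T+B).
\]

If $t\ge1$ is not early, then $v_{t+1}$ is a candidate for $g_t$ with index at most $q_{t+1}$ and a codeword of length at most $n_t$. So $(\ell_t-n_t)_+\le f_{g_t}+q_{t+1}$. For $t=0$ and for early $t$ we use $\ell_t\le2k$. With \eqref{eq:early},
\[
\E\sum_t(\ell_t-n_t)_+\le2\Delta+4(T+B)+4T+2k(B+1).
\]
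By \eqref{eq:B} and $k\le T$, this proves \eqref{eq:predict}.

\textbf{Conclusion:} We have $\E\sum_t(n_t-\ell_t)\le L-\bar\ell T\le0$. So \eqref{eq:predict} implies $\E\sum_t|\ell_t-n_t|=O(T+\Delta)$. By Fact~\ref{fact:info}(d) and concavity,
\[
\sum_tH(\ell_t\mid\cF_\infty)\le\sum_tH(\ell_t-n_t)\le T\log(1+\Delta/T)+O(T)\le\Delta+O(T).
\]
Substituting into \eqref{eq:account} gives $L\ge(\bar\ell-O(1))T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Simulating each use separately, by Facts~\ref{fact:cap} and \ref{fact:oneshot}, gives $R(C)\le\log(1+C)+5$. For $C\le1$, Theorem~\ref{thm:upper} gives $R(C)\le\alpha C\le\alpha\log(1+C)$. This proves both upper bounds.

For the lower bounds, we first show that $S(W^\theta)\ge\theta S(W)$ for every channel $W$. A protocol with $T'$ uses of $W$ can be run over $W^\theta$ by repeating erased symbols, with $T'/\theta$ uses in expectation. Simulating it $T$ uses at a time gives
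\[
S_{T'}(W)\le\Big(1+\frac{T'}{\theta T}\Big)S_T(W^\theta).
\]
Divide by $T'$, let $T'\to\infty$, and then let $T\to\infty$.

By Lemma~\ref{lem:prefix}, $S(U_k)\ge C_k+\log k-c_0$ for an absolute constant $c_0$. Fix $k_0\ge4$ with $\log k_0\ge c_0+1$. Given $C>0$, let $k\ge k_0$ be least with $C_k\ge C$, and let $\theta=C/C_k$. The channel $U_k^\theta$ has capacity $C$, so
\[
R(C)\ge\theta(\log k-c_0).
\]
If $k=k_0$, then $C=O(1)$ and $R(C)\ge C/C_{k_0}$. If $k>k_0$, then $C>C_{k-1}\ge C_k-3/2$. In this case $k=\Theta(C)$, $\theta\ge1/2$ and $\theta=1-O(1/k)$, so
\[
R(C)\ge\max\big\{1/2,\ \log(1+C)-O(1)\big\}.
\]
In either case both lower bounds follow.
\end{proof}

\end{document}
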